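\documentclass[reqno]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Nearly geodesic meridional surfaces]{Nearly geodesic meridional surfaces of every type in hyperbolic knot exteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every $\varepsilon>0$ we construct infinitely many hyperbolic knots in the 3-sphere, each having embedded meridional surfaces of every possible genus and number of boundary components with principal curvatures at most $\varepsilon$. These surfaces are essential, quasi-Fuchsian and meridionally incompressible. They include closed surfaces of every genus $g\geq 2$ and tangle decomposing spheres with any number $n\geq 2$ of strings. The number of isotopy classes of each type can be made larger than any given polynomial in the Euler characteristic, and such knots exist in every homotopy class of every closed orientable 3-manifold. No single knot has this property for all $\varepsilon$.
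\end{abstract}

\maketitle

\section{Introduction}

A basic question about a knot exterior is which surfaces have an essential embedding in it. Since the work of Lyon \cite{Lyon} and Oertel \cite{O-star} it is known that a single knot exterior can contain closed essential surfaces of unbounded genus. For meridional surfaces the number of boundary components can also be unbounded. Nogueira found knots with essential tangle decompositions of arbitrarily many strings \cite{N-16}, and then satellite knots with meridional essential surfaces of every genus and every positive even number of boundary components \cite{N-18}. In \cite{N-21} he obtained hyperbolic examples: there are infinitely many hyperbolic knots in $S^3$, each having a meridional essential surface of genus $g$ with $2n$ boundary components for all $g\geq 0$ and $n\geq 1$ other than $(g,n)=(0,1)$.\\

\noindent As pointed out in \cite{N-21}, the surfaces obtained there are meridionally compressible, with the single exception of the 4-punctured sphere. In geometric terms, they have accidental parabolics. Meridionally incompressible surfaces are more constrained. For instance, Menasco \cite{M-84} showed that a prime alternating knot has no closed one. For other knots there are two relevant existence results, both about closed surfaces. Eudave-Mu\~noz and Neumann-Coto \cite{EN-04} constructed hyperbolic knots with closed quasi-Fuchsian surfaces of unbounded genus. Leininger \cite{Lein} proved that, for each $g\geq 3$ and $\varepsilon>0$, some hyperbolic knot complement, depending on both $g$ and $\varepsilon$, contains a closed embedded surface of genus $g$ with principal curvatures at most $\varepsilon$.\\

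\noindent In this paper we show that one knot can have surfaces of all types, closed or meridional, which are quasi-Fuchsian and even uniformly close to being totally geodesic. We say that a connected, orientable, properly embedded surface in a hyperbolic 3-manifold of finite volume is \textit{$\varepsilon$-geodesic} if its principal curvatures are at most $\varepsilon$ in absolute value and it meets small enough cusp neighborhoods in vertical, totally geodesic annuli. We identify such a surface with the compact surface obtained by truncating the cusps.

\begin{thm}\label{main}
Let $\varepsilon>0$ and let $d$ be a positive integer. There are infinitely many hyperbolic knots $K$ in the 3-sphere with the following property. For all integers $g,n\geq 0$ with $g+n\geq 2$, the exterior of $K$ contains at least $(g+n)^d$ pairwise non-isotopic essential surfaces of genus $g$ with $2n$ meridional boundary components, each of which is
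\begin{itemize}
\item[(a)] quasi-Fuchsian, and in particular meridionally incompressible;
\item[(b)] $\varepsilon$-geodesic in the complete hyperbolic metric of the complement of $K$.
\end{itemize}
More generally, there are infinitely many such knots in every free homotopy class of every closed, connected, orientable 3-manifold.
\end{thm}

\noindent For knots in $S^3$ the theorem is sharp in three respects. First, no type is missing. A meridional surface has an even number of boundary components, and the cases with $g+n\leq 1$ are the sphere, the torus and the annulus. Second, we cannot take $\varepsilon=0$, and the knot has to depend on $\varepsilon$: in a fixed hyperbolic knot complement the $\varepsilon$-geodesic surfaces have bounded Euler characteristic once $\varepsilon$ is small enough (Proposition \ref{prop:gap}). Third, $(g+n)^d$ cannot be replaced by a function of $g+n$ of superpolynomial growth. Indeed, Dunfield, Garoufalidis and Rubinstein \cite{DGR} proved that the number of closed essential surfaces in a hyperbolic knot exterior is eventually a quasi-polynomial in the Euler characteristic. (See also Section 2 of \cite{LT}, by Lackenby and Tsvietkova, for surfaces with boundary.)\\

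\noindent As in \cite{EN-04} and \cite{N-21}, our surfaces are carried by a branched surface. Instead of checking a topological criterion for incompressibility, we choose the knot so that the whole branched surface is nearly totally geodesic. After drilling out the branch curves, the sectors become totally geodesic thrice-punctured spheres. When the curves are filled back in, the angles between the sectors are proportional to the widths of the annuli between them on the cusp tori. We widen two of these annuli on each torus, by the same large amount, so that every angle tends to $0$ or to $\pi$. The tools are the excellent tangles of Myers \cite{Myers}, cutting and pasting along thrice-punctured spheres as introduced by Adams \cite{Adams}, and Thurston's deformation theory \cite{Thurston}. Dehn filling was used to obtain small curvature in \cite{Lein}, and tangles bounded by thrice-punctured spheres were used to control the geometry of knots by Kent and Purcell \cite{KP}.\\

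\noindent In Section \ref{section:branched} we build a branched surface carrying many surfaces of each type. In Section \ref{section:knots} we associate to it a sequence of knots and describe their hyperbolic metrics. In Section \ref{section:surfaces} we estimate the curvature of the carried surfaces and prove Theorem \ref{main}. Proposition \ref{prop:gap} is proved in the Appendix. Everything is smooth, and $Y$ is a fixed closed, connected, oriented 3-manifold. We write $N(X)$ for a regular neighborhood of $X$ and $E(L)$ for the exterior of a link $L$.

\section{A branched surface carrying surfaces of every type}\label{section:branched}

In this section we describe the branched surfaces to which our construction applies, and we give the example needed for Theorem \ref{main}.

Let $L$ be a link in $Y$. Let $P$ be a compact surface properly embedded in $E(L)$, with finitely many points of its interior chosen as \textit{marks}. We call the components of $P$ \textit{pages}. We assume that each page is a pair of pants with no mark, an annulus with one mark, or a disk with two marks. So the interior of a page, with its marks removed, is a thrice-punctured sphere.

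We also assume that, for each component $c$ of $L$, the set $\partial P\cap\partial N(c)$ consists of at least two parallel longitudes. They cut $\partial N(c)$ into annuli, the \textit{gaps} at $c$. Two of the gaps at each $c$ are chosen and called \textit{wide}. They separate the longitudes into two non-empty families, \textit{left} and \textit{right}. If we extend the pages to $c$ so that the two families arrive tangentially from opposite sides, we obtain a branched surface $R$, with non-generic branching along $L$.

An \textit{invariant measure} on $R$ assigns an integer $\omega(Q)\geq 0$ to each page $Q$ so that, at each $c$, the sum of the weights of the left longitudes equals that of the right longitudes. (Compare \cite{FO}.) We denote this common sum by $\omega(c)$. The measure determines a closed embedded surface $S_\omega$ with marks. It consists of $\omega(Q)$ parallel copies of each page $Q$ and, in each $N(c)=D^2\times S^1$, of $\omega(c)$ disjoint annuli of the form $(\text{arc})\times S^1$ joining the left copies to the right copies. There is exactly one such matching.

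The \textit{regions} of $R$ are the components of the complement in $E(L)$ of an open product neighborhood of $P$. A region is \textit{marked} if its boundary contains a copy of a mark, and \textit{empty} otherwise. We say that $R$ is \textit{admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] There is at least one mark, and there is a knot $J$ in the interior of $E(L)$ which meets $P$ transversely and exactly at the marks.
\item[(A2)] There are pairwise disjoint disks $\Delta_c$, one for each component $c$ of $L$, such that $\Delta_c$ is properly embedded in a marked region and $\partial\Delta_c$ is the core of a gap at $c$.
\item[(A3)] There is a ball $B\subset Y$ whose interior contains $N(L)$, $P$, the disks $\Delta_c$ and all the empty regions.
\end{itemize}
The knot $J$ may meet the disks $\Delta_c$. By (A3), each $S_\omega$ is orientable.

\begin{prop}\label{prop:types}
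For every positive integer $d$ and every free homotopy class of loops in $Y$ there is an admissible branched surface $R$, with $J$ in that class, having the following property. For all $g,n\geq 0$ with $g+n\geq 2$ there are at least $(g+n)^d$ invariant measures $\omega$, with pairwise distinct vectors $(\omega(c))_{c\subset L}$, such that $S_\omega$ is connected, has genus $g$ and has $2n$ marks.
\end{prop}

\begin{proof}
Let $l=d+1$. We first define a branched surface $R(g_0,n_0)$ in $S^3$ for each pair of integers $0\leq g_0,n_0\leq 2l$ with $g_0+n_0\geq 2$.

Let $F$ be a closed orientable surface of genus $g_0$ with $2n_0$ marks. We choose some pairwise disjoint compact subsurfaces of $F$, which we call \textit{special}. If $g_0=2l$, we choose $l$ unmarked pairs of pants whose complement is a sphere with $3l$ holes. If $n_0=2l$, we take $l$ disjoint disks with three marks each, away from any pants already chosen. In each disk we choose an annulus which contains one of the marks and surrounds the other two. Every component of the complement of the special subsurfaces has negative Euler characteristic once the marks are removed. Hence there is a pants decomposition of the complement of the marks in $F$ in which every special subsurface is a piece. It has $3g_0-3+2n_0\geq 1$ curves.

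Identify $F$ with the boundary of a handlebody $H\subset S^3$ in which these curves bound disjoint disks, namely a regular neighborhood of the dual graph. The link of $R(g_0,n_0)$ is the union of the curves. Its pages are the pieces of $F$ together with two parallel copies $Q^+$ and $Q^-$ of each special piece $Q$, one on each side of $F$, marked as $Q$ is.

At a curve which does not lie on a special piece there are two gaps, and both are wide. At a boundary curve of a special piece $Q$ there are four pages, in the cyclic order $Q^+,Q,Q^-,O$, where $O$ is a non-special piece of $F$. Here we choose the wide gaps so that the two families are either
\[
\{Q^+,Q\}\ \text{ and }\ \{Q^-,O\},\qquad\text{or}\qquad \{Q,Q^-\}\ \text{ and }\ \{O,Q^+\}.
\]
We call the curve \textit{of the first kind} or \textit{of the second kind}, respectively. As $Q$ has at least two boundary curves, we can arrange that both kinds occur on $\partial Q$.

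Choose an integer $k_Q\geq 0$ for each special piece. Give weight $k_Q$ to $Q^+$ and $Q^-$, and weight $1$ to every piece of $F$. This is an invariant measure $\omega$, with $\omega(c)=k_Q+1$ for $c\subset\partial Q$ and $\omega(c)=1$ for all other curves.

We claim that $S_\omega$ is connected. Let $k=k_Q$, and number the $2k+1$ sheets parallel to $Q$ in order by $s=-k,\ldots,k$, with the copies of $Q^+$ positive. At a curve of the first kind, sheet $k$ is joined to $O$ and any other sheet $s$ is joined to sheet $-1-s$. At a curve of the second kind, sheet $-k$ is joined to $O$ and any other sheet $s$ is joined to sheet $1-s$. So each sheet $s\neq 0$ is joined to one whose number has smaller absolute value. Therefore the $2k+1$ sheets and all the pieces adjacent to $Q$ lie in one component of $S_\omega$. As $F$ is connected, the claim follows.

Increasing $k_Q$ by one lowers the Euler characteristic of the complement of the marks by two. It adds two marks if $Q$ is an annulus, and none if $Q$ is a pair of pants. Hence $S_\omega$ has genus $g$ and $2n$ marks, where
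\begin{equation}\label{eq:type}
g=g_0+\sum_{Q\text{ special pants}}k_Q,\qquad n=n_0+\sum_{Q\text{ special annulus}}k_Q.
\end{equation}

Now take $d!\,(4l)^d$ copies of each pair $(S^3,R(g_0,n_0))$. From each copy remove a small open ball in $H$, away from the disks and from a collar of $F$ containing the pages. Place the remaining balls disjointly in the interior of a ball $B\subset Y$, and let $R$ be the union of the branched surfaces. One region $X_0$ of $R$ contains $Y-B$ and all the disks coming from the handlebodies. It is marked, since some of the surfaces $F$ have marks. This gives (A2) and (A3).

For (A1), group the marks of each $F$ in pairs. Through each mark take a short arc transverse to $F$, which also crosses $Q^+$ and $Q^-$ at their marks if the mark lies on a special piece $Q$. Join the two arcs of each pair on the side of $F$ opposite to $H$. This produces disjoint arcs with all their ends in $X_0$, and we connect them in $X_0$ to form a single knot $J$. As $\pi_1(X_0)\to\pi_1(Y)$ is onto, $J$ can be taken in any free homotopy class.

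Finally, given $(g,n)$, let $g_0=\min(g,2l)$, $n_0=\min(n,2l)$ and $m=\max(g-g_0,n-n_0)$. Then $g+n\leq 4l(m+1)$. On each copy of $R(g_0,n_0)$ the number of solutions of \eqref{eq:type} is at least
\[
\binom{m+d}{d}\geq\frac{(m+1)^d}{d!}\geq\frac{(g+n)^d}{d!\,(4l)^d}.
\]
Extend each of these measures by zero to the rest of $R$. The vector $(\omega(c))$ determines both the copy and the integers $k_Q$, so we have at least $(g+n)^d$ measures as required.
\end{proof}

\section{A sequence of hyperbolic knots}\label{section:knots}

Let $R$ be any admissible branched surface. In this section we construct knots $K_j$ homotopic to $J$ and, for large $j$, their hyperbolic metrics.

A compact, connected, orientable 3-manifold with non-empty boundary is \textit{excellent} if it is irreducible and boundary irreducible, is not a ball, and all its properly embedded incompressible annuli and tori are boundary parallel. A properly embedded 1-manifold is \textit{excellent} if its exterior is. We use the following two results. The second is a case of Thurston's hyperbolization theorem for pared manifolds.

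\begin{thm}[Myers, Theorem 1.1 of \cite{Myers}]\label{Myers}
Let $X$ be a compact, connected, orientable 3-manifold. Let $\alpha$ be a non-empty, compact, properly embedded 1-manifold in $X$ which meets each sphere of $\partial X$ in at least two points. Then $\alpha$ is homotopic, relative to $\partial\alpha$, to an excellent 1-manifold.
\end{thm}

\begin{thm}[Thurston, see \cite{Morgan}]\label{pared}
Let $X$ be excellent, and let $A\subset\partial X$ be a union of disjoint annuli which cut $\partial X$ into pairs of pants. Then $X-A$ has a complete hyperbolic metric of finite volume, with rank one cusps at the annuli, whose boundary consists of totally geodesic thrice-punctured spheres.
\end{thm}

We start by adding a pair of pants at each wide gap $G$. Let $c$ be the corresponding component of $L$. Take a thin essential annulus in the interior of $G$, disjoint from $\partial\Delta_c$. Push its interior slightly into $E(L)$, keeping it in $B$ and away from $J$, $P$ and the disks of (A2). Let $x_G$ be the boundary of a small disk in the pushed annulus. Removing this disk and the interior of $N(x_G)$ from the annulus leaves a pair of pants $\Pi_G$, which we call a \textit{wall}. It has two boundary curves in $G$, and the third is a longitude of $x_G$. Let $L'$ be the union of $L$ and all the curves $x_G$. The pages and walls are pairwise disjoint and properly embedded in $E(L')$. We use the same names for the corresponding thrice-punctured spheres in a link complement.

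\begin{lem}\label{lemma:link}
The union of $N(L')$, the pages, the walls and the disks $\Delta_c$ can be re-embedded in $B$ so that the following holds. There is a knot $K_0$ homotopic to $J$, disjoint from $N(L')$ and the walls, and meeting $P$ transversely and exactly at the marks, such that
\[
M=Y-(K_0\cup L')
\]
has a complete hyperbolic metric of finite volume in which the pages and walls are disjoint totally geodesic thrice-punctured spheres.
\end{lem}

\begin{proof}
Remove from $E(L')$ an open product neighborhood of the pages and walls. Each region of $R$ gives one connected piece, because the two sides of $\Pi_G$ are connected through the small disk that we removed. We call the piece marked or empty accordingly. Each boundary component of a piece is made of annuli in $\partial N(L')$ and of at least one copy of a page or wall. So it has negative Euler characteristic once the marks are removed. In particular, a sphere in the boundary of a piece has at least three marks.

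In each marked piece, use Theorem \ref{Myers} to replace the arcs of $J$ by a homotopic excellent system of arcs. The result is a knot $K_0$ homotopic to $J$.

Let $X$ be an empty piece, and choose an annulus of $X\cap\partial N(c)$ for some component $c$ of $L$. Its core bounds a disk, made of an annulus across $N(c)$ followed by $\Delta_c$. By (A2) the interior of this disk is disjoint from all the empty pieces. Thicken the disk to a 2-handle $U$, and let $X^+=X\cup U\subset B$. The components of $\partial X$ have genus at least two and the attaching curve is essential, so $\partial X^+$ has no spheres. By Theorem \ref{Myers} there is an excellent arc $\alpha$ in $X^+$ with the same ends as the cocore of $U$. Let $X'$ be its exterior.

Choose a diffeomorphism $U\to N(\alpha)$ which is the identity on the two disks $U\cap\partial X^+$. Together with the identity on the rest of $\partial X^+$, it identifies $\partial X$ with $\partial X'$. Remove $X$ from $Y$ and glue in $X'$ by this identification. As $X'\cup U$ is diffeomorphic to $X^+$ relative to the boundary, the new manifold is diffeomorphic to $Y$ by a map which is the identity outside $B$. We use this map to identify it with $Y$. Everything outside $X$, including $K_0$ and the disks $\Delta_c$, is carried along. Hence we can treat the empty pieces one after another. The knot $K_0$ changes only inside $B$, so its homotopy class is preserved.

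Now the pages and walls cut $E(K_0\cup L')$ into excellent manifolds, whose boundaries are divided into pairs of pants by the annuli lying in $\partial E(K_0\cup L')$. Give them the metrics of Theorem \ref{pared}. Each gluing map is isotopic to an isometry of thrice-punctured spheres. These isometries match horocycles of equal length, so the metric obtained on $M$ is complete.
\end{proof}

Next we define the block that will be inserted along the walls. By Theorem \ref{Myers} there is an excellent pair of arcs in $D^2\times I$, each running from $D^2\times\{0\}$ to $D^2\times\{1\}$. The boundary of its exterior consists of two pairs of pants and three annuli. Let $W$ be the double of this exterior along the two pairs of pants, and let $\Pi_W\subset W$ be one of these pairs of pants. By Theorem \ref{pared} the interior of $W$, which we also denote by $W$, is hyperbolic and has an isometric reflection fixing $\Pi_W$. It has three cusps. The first two come from the arcs and the third from $\partial D^2\times I$.

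On each boundary torus of $W$, let $\lambda$ be the boundary curve of $\Pi_W$, and let $\mu$ be the double of an arc crossing the annulus. Then $\mu$ meets $\Pi_W$ once. The reflection preserves $\lambda$ and reverses $\mu$, so
\begin{equation}\label{eq:orthogonal}
\text{$\lambda$ and $\mu$ are orthogonal on each cusp torus of $W$.}
\end{equation}
For $j\geq 1$, let $Z_j$ be the $j$-fold cyclic cover of $W$ dual to $\Pi_W$, cut along one lift of $\Pi_W$. It is again the exterior of two arcs in $D^2\times I$.

For each wide gap $G$ fix an isometry $f_G:\Pi_G\to\Pi_W$ which takes the end at $x_G$ to the third cusp. Remove from $Y$ a product neighborhood $\Pi_G\times I\subset E(L')$, and glue in a copy of $Z_j$, respecting orientations. We glue $\Pi_G\times\partial I$ by $f_G$. We glue the three annuli so that arcs $\{\text{point}\}\times I$ correspond to the lifts of the loops $\mu^j$. After doing this for all $G$ we have a closed manifold which still contains $N(L')$, the pages and the knot $K_0$. We denote this copy of $K_0$ by $K_j$.

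\begin{lem}\label{lemma:ambient}
The resulting closed manifold is diffeomorphic to $Y$, by a map which takes $K_j$ to a knot homotopic to $J$.
\end{lem}

\begin{proof}
The two boundary curves of $\Pi_G$ in $\partial N(c)$ bound disjoint disks, each made of an annulus across $N(c)$ and a parallel copy of $\Delta_c$. The interiors of these disks are disjoint from all the walls. Thicken the disks to 2-handles. Their union with $\Pi_G\times I$ is a ball in $B$, and their union with $Z_j$ is also a ball. So the operation at $G$ replaces a ball in $B$ by a ball. It does not affect the disks for the other walls, since these lie outside $\Pi_G\times I$. Treating the walls one at a time, we obtain a diffeomorphism to $Y$ which is the identity outside $B$.
\end{proof}

From now on we regard $K_j$ as a knot in $Y$. To find its hyperbolic metric we deform the two fixed manifolds $M$ and $W$, and we first recall the form that such deformations take in a cusp.

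We use the upper half-space model $\HH^3=\CC\times(0,\infty)$. For $v,b\in\CC$, let $A_v(b)$ be the isometry that extends
\[
z\mapsto e^{vb}z+\frac{e^{vb}-1}{v},
\]
read as $z\mapsto z+b$ when $v=0$. The map $b\mapsto A_v(b)$ is a homomorphism. For small $v$, its image is the centralizer of $A_v(1)$ in $\mathrm{PSL}_2(\CC)$. Define a local diffeomorphism $\Phi_v:\CC\times(0,\infty)\to\HH^3$ by
\[
\Phi_v(w,t)=A_v(w)(0,t)=\Big(\frac{e^{vw}-1}{v},\ t\,|e^{vw}|\Big).
\]
Since $\Phi_v(w+b,t)=A_v(b)\Phi_v(w,t)$, the pulled back metric is invariant under all translations in $w$. For $\im\tau>0$ we denote by $C(v,\tau)$ the manifold
\[
\big(\CC/(\ZZ+\tau\ZZ)\big)\times[t_0,\infty)
\]
with this metric, where $t_0$ is a large constant. So $C(0,\tau)$ is a complete cusp. We call $\{\im w=y\}$ the \textit{level annulus} at \textit{height} $y$.

\begin{thm}[Thurston \cite{Thurston}; see \cite{NZ} and Appendix B of \cite{BP}]\label{deformation}
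Let $V$ be an oriented hyperbolic 3-manifold of finite volume with $h$ cusps. Identify them with $C(0,\tau_c^0)$, for $c=1,\ldots,h$. For $u=(u_c)$ near $0\in\CC^h$ there are holomorphic functions $\tau_c(u)$ with $\tau_c(0)=\tau_c^0$, and possibly incomplete hyperbolic structures $V(u)$ on $V$, with the following properties.
\begin{itemize}
\item[(i)] As $u\to 0$, the holonomy of $V(u)$ converges to that of $V$, and its developing map converges to that of $V$ smoothly on compact sets.
\item[(ii)] The real linear map of the $w$-plane which fixes $1$ and takes $\tau_c^0$ to $\tau_c(u)$ induces an isometry from the cusp $c$, with the metric of $V(u)$, onto $C(u_c,\tau_c(u))$.
\end{itemize}
\end{thm}

This is often stated for representations: the two generators of the cusp $c$ are sent to $A_{u_c}(1)$ and $A_{u_c}(\tau_c(u))$, up to a conjugation depending continuously on $u$. To obtain the form above, one prescribes the developing map on the cusps by $\Phi_{u_c}$ and extends it over the compact core with a partition of unity. We take $t_0$ so large that, for both $M$ and $W$, property (ii) holds on $\{t\geq t_0/2\}$, and the pages, the walls and $\Pi_W$ meet these cusps only in their ends.

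On each cusp of $M$ let the period $1$ be the boundary slope $\lambda$ of the pages and walls, with some orientation. On the cusp of a component $c$ of $L'$ let the period $\tau_c^0$ be the meridian of $c$. We always set the parameter of the cusp of $K_0$ equal to zero, so $u=(u_c)$ is indexed by the components of $L'$. By (ii), the ends of the pages and walls are level annuli in $M(u)$.

For each wide gap $G$, at a component $c$ of $L$, we use a separate copy of $W$ with periods $\lambda$ and $\mu$. We orient its three curves $\lambda$ so that $f_G$ matches them with the oriented curves $\lambda$ of $M$, and we orient each $\mu$ so that the cusp shape has positive imaginary part. The three shapes of the complete structure do not depend on these orientations, and by \eqref{eq:orthogonal} they are purely imaginary. Put
\[
u_G=(u_c,u_c,u_{x_G}).
\]
The next lemma allows us to cut and paste the deformed structures.

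\begin{lem}\label{lemma:matching}
For small $u$ there is an embedding $\iota:\Pi_G\to W$, properly isotopic to $f_G$, which extends to an orientation preserving isometry from a neighborhood of $\Pi_G$ in $M(u)$ onto a neighborhood of $\iota(\Pi_G)$ in $W(u_G)$. On each of the three ends, this isometry is a translation $(w,t)\mapsto(w+b,t)$.
\end{lem}

\begin{proof}
Let $D$ and $D'$ be the developing maps of $M(u)$ and $W(u_G)$. On the universal cover of $\Pi_G$ consider the restriction $\delta$ of $D$, and the map $\delta'=D'\circ\tilde f_G$. We normalize by an orientation preserving isometry so that $\delta=\delta'$ when $u=0$.

These two maps are equivariant under representations of the free group $\pi_1(\Pi_G)$, both of which converge to the same Fuchsian representation as $u\to 0$. Lift them to $\mathrm{SL}_2(\CC)$, near one fixed lift of the limit. In both of them, a boundary element has trace $\pm 2\cosh(v/2)$, where $v$ is the corresponding entry of $u_G$ and the sign is the one at $u=0$. An irreducible representation of the group of a pair of pants is determined up to conjugacy by its three boundary traces. So the two representations are conjugate. The conjugating element tends to the identity, since it moves the four fixed points of two independent loxodromic elements by amounts tending to zero. After composing $D'$ with it, we can assume that the two representations are equal.

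Consider a lift of an end of $\Pi_G$, with deformation parameter $v$, and parametrize it by $(x,t)$ with $x$ real. The isometry $f_G$ preserves $t$ and the orientation of $\lambda$. So, by Theorem \ref{deformation}(ii),
\[
\delta(x,t)=\gamma\,\Phi_v(x,t)\qquad\text{and}\qquad\delta'(x,t)=\gamma'\,\Phi_v(x,t),
\]
where $\gamma,\gamma'\in\mathrm{PSL}_2(\CC)$ have the same limit as $u\to 0$. As the representations are equal, $\gamma'^{-1}\gamma$ commutes with $A_v(1)$. Hence it equals $A_v(b')$ for some $b'$ tending to $0$. On this end define $\iota$ as $f_G$ followed by the translation by $b'$. Then $D'\circ\tilde\iota=\delta$ there.

Over the complement of $\{t>2t_0\}$ in $\Pi_G$, which is compact, the equation $D'\circ\tilde\iota=\delta$ has a unique solution $\tilde\iota$ close to $\tilde f_G$. This is because $D'$ converges smoothly to a diffeomorphism, while $\delta$ and $\delta'$ have the same limit. By uniqueness, the solution is equivariant and agrees with the map already defined on the ends. The resulting map $\iota$ is $C^1$-close to $f_G$ on the compact part and differs from it by small translations on the ends. So it is an embedding properly isotopic to $f_G$. The local isometries $D'^{-1}\circ D$ along $\Pi_G$ give the required extension.
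\end{proof}

Cut $M(u)$ along each wall $\Pi_G$. Insert there a chain of $j$ copies of $W(u_G)$ cut along $\iota(\Pi_G)$. By Lemma \ref{lemma:matching} this gives a smooth hyperbolic metric on $Y-(K_j\cup L')$, which we denote by $M_j(u)$.

\begin{prop}\label{prop:hyperbolic}
For all large $j$ there is a parameter $u=u(j)$ such that the metric completion of $M_j(u)$ is a complete hyperbolic structure of finite volume on $Y-K_j$. As $j\to\infty$, it has the following properties.
\begin{itemize}
\item[(i)] For each component $c$ of $L'$, the number $ju_c$ converges to a positive real number.
\item[(ii)] The end of $M_j(u)$ at $c$ is $C(u_c,2\pi i/u_c)$. Its completion is an embedded tube whose radius tends to infinity, and whose core $c$ is a geodesic of length $\re u_c$.
\item[(iii)] There is a constant $\kappa>0$ such that, at each component of $L$, the heights of two consecutive ends of pages differ by $\kappa j+O(1)$ across a wide gap, and by $O(1)$ across any other gap.
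\end{itemize}
\end{prop}

\begin{proof}
The end of $M_j(u)$ at $K_j$ is a complete cusp. The end at a component $c$ of $L'$ is obtained from $C(u_c,\tau_c(u))$ by cutting along the ends of the walls, which are level annuli. Along each of them we insert, by translations, $j$ copies of a cut open end of some $W(u_G)$. That end has the same deformation parameter $u_c$. Let $\sigma_c(u)$ be the sum of the shapes of these ends, with one term for each end of a wall at $c$. There are four terms if $c\subset L$, and one if $c=x_G$. The end of $M_j(u)$ at $c$ is then
\[
C\big(u_c,\ \tau_c(u)+j\sigma_c(u)\big).
\]
By the way we glued $Z_j$, the period $\tau_c(u)+j\sigma_c(u)$ is the meridian of $c$ in $Y$. The function $\sigma_c$ is holomorphic, and $\sigma_c(0)$ is a positive multiple of $i$.

We now solve the equations
\begin{equation}\label{eq:filling}
u_c\big(\tau_c(u)+j\sigma_c(u)\big)=2\pi i,\qquad c\subset L'.
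\end{equation}
With $s=1/j$ and $u=s\xi$ they become
\[
\xi_c\big(s\,\tau_c(s\xi)+\sigma_c(s\xi)\big)=2\pi i.
\]
At $s=0$ this system has the solution $\xi_c=2\pi i/\sigma_c(0)>0$. Its Jacobian with respect to $\xi$ there is the invertible diagonal matrix with entries $\sigma_c(0)$. The implicit function theorem gives a solution $u(j)$ of \eqref{eq:filling} for all large $j$, and it satisfies (i).

Write $v=u_c$ and $\tau=2\pi i/v$. Up to a translation of $\HH^3$, the map $\Phi_v$ is
\begin{equation}\label{eq:tube}
(w,t)\mapsto(z,T)=\big(e^{vw}/v,\ t\,|e^{vw}|\big).
\end{equation}
The distance $r$ from $(z,T)$ to the axis $\{z=0\}$ satisfies $\sinh r=|z|/T=1/(|v|t)$. So \eqref{eq:tube} maps $(\CC/\tau\ZZ)\times[t_0,\infty)$ isometrically onto $\{0<\sinh r\leq 1/(|v|t_0)\}$, and the period $1$ acts as $z\mapsto e^vz$. Hence the completion adds a closed geodesic of length $\re v$, with no singularity, and the period $\tau$ bounds a meridian disk. This proves (ii), and shows that the completion is $Y-K_j$.

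For (iii), the gaps have bounded width in $M(u)$, and we insert annuli only in the wide gaps. Each wide gap receives $j$ copies of each of the first two ends of $W(u_G)$. As $u=O(1/j)$, we can take for $\kappa$ the sum of the imaginary parts of the shapes of the first two cusps of $W$.
\end{proof}

\begin{lem}\label{lemma:infinite}
The hyperbolic knots $K_j$ have infinitely many distinct complements.
\end{lem}

\begin{proof}
By Proposition \ref{prop:hyperbolic}, the length of the shortest closed geodesic of $Y-K_j$ tends to zero. By Mostow--Prasad rigidity, this positive number is a topological invariant.
\end{proof}

\section{Nearly geodesic surfaces from the branched surface}\label{section:surfaces}

In this section we show that, for large $j$, all the surfaces carried by $R$ are nearly totally geodesic in $Y-K_j$, and we deduce Theorem \ref{main}. We begin with a standard consequence of small curvature, which goes back to Thurston (see \cite{Lein}).

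\begin{lem}\label{lemma:quasifuchsian}
Let $S$ be an $\varepsilon$-geodesic surface in an orientable hyperbolic 3-manifold of finite volume, with $\varepsilon<1$. Then $\chi(S)<0$, and $S$ is essential and quasi-Fuchsian. A loop in $S$ is parabolic only if it is peripheral in $S$. In particular, in a knot complement $S$ is meridionally incompressible.
\end{lem}

\begin{proof}
The induced metric on $S$ is complete, has curvature at most $-1+\varepsilon^2$, and has hyperbolic cusps as its ends. So $\chi(S)<0$, and the metric is bi-Lipschitz to a hyperbolic metric of finite area. A geodesic of $S$ lifts to a curve in $\HH^3$ of geodesic curvature at most $\varepsilon$. The ends of any arc of such a curve are at distance at least $\sqrt{1-\varepsilon^2}$ times its length (Section 2.4 of \cite{Lein}). Hence $S$ lifts to an equivariant bi-Lipschitz embedding $\HH^2\to\HH^3$. It follows that $S$ is $\pi_1$-injective, that its limit set is a Jordan curve, and that its non-peripheral loops are loxodromic. An incompressible surface of negative Euler characteristic, in an irreducible manifold bounded by tori, is boundary incompressible and not boundary parallel. Finally, the curve of a meridional compression would be parabolic and not peripheral.
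\end{proof}

\begin{prop}\label{prop:curvature}
There are numbers $\varepsilon_j\to 0$ such that, for all large $j$ and every invariant measure $\omega$ on $R$, the surface $S_\omega-K_j$ can be embedded in $Y-K_j$ with meridional ends and with all its components $\varepsilon_j$-geodesic.
\end{prop}

\begin{proof}
Fix product neighborhoods $Q\times[-1,1]$ of the pages in $M$, disjoint from each other and from the walls, such that each $Q\times\{s\}$ meets the cusps in level annuli. Given $\omega$ and $j$, take the $\omega(Q)$ copies of $Q$ at distinct values $s\in(-1/j,1/j)$. They miss the walls, so they lie in $M_j(u)$, where $u=u(j)$. All the estimates below are uniform in $\omega$.

On the compact core of $M$ the metrics $M(u)$ converge smoothly to the complete metric, and the copies converge smoothly to the totally geodesic pages. So their principal curvatures there tend to zero. In the cusp of $K_j$ the copies are vertical totally geodesic annuli with meridional slope. It remains to consider the tube around a component $c$ of $L$, where we have to join the copies.

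Write $v=u_c$, $\tau=2\pi i/v$ and $a=\im v/\re v$. By Proposition \ref{prop:hyperbolic}(i) we have $a\to 0$. In the coordinates \eqref{eq:tube} let $\theta=\arg z$. From $vz=e^{vw}$ and $\im\tau=2\pi\re v/|v|^2$, the level annulus at height $y$ lifts to
\begin{equation}\label{eq:spiral}
\theta-a\log|z|=\frac{2\pi y}{\im\tau}+\theta_0,
\end{equation}
where $\theta_0$ does not depend on $y$. This is the vertical cylinder over a logarithmic spiral, whose Euclidean curvature is $|a|/(|z|\sqrt{1+a^2})$. The hyperbolic principal curvatures of a vertical cylinder are $0$ and, up to sign, $T$ times the curvature of the base curve. So those of a level annulus are at most
\begin{equation}\label{eq:far}
|a|\,T/|z|=|a|/\sinh r
\end{equation}
in absolute value, where $r$ is the distance to the core. This tends to zero uniformly on $\{r\geq 1\}$.

By Proposition \ref{prop:hyperbolic}(iii) we have $\im\tau=2\kappa j+O(1)$. Hence, after a rotation about the axis, the right side of \eqref{eq:spiral} is
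\begin{equation}\label{eq:angles}
O(1/j)\ \text{ on the right copies},\qquad \pi+O(1/j)\ \text{ on the left copies}.
\end{equation}

To join the copies we straighten the spirals. Let $(r,\theta,\zeta)$ be cylindrical coordinates about the axis, with $e^{2\zeta}=|z|^2+T^2$. Then $\log|z|=\zeta+\log\tanh r$. Fix a smooth function $\beta(r)$, equal to $0$ for $r\leq 1/2$ and to $\log\tanh r$ for $r\geq 1$, and put
\[
\phi=\theta-a\big(\zeta+\beta(r)\big),\qquad p=r\cos\phi,\qquad q=r\sin\phi.
\]
Then $(p,q,\zeta)$ are smooth coordinates on the universal cover of the tube. The deck group is generated by $(p,q,\zeta)\mapsto(p,q,\zeta+\re v)$, and the metric is
\begin{equation}\label{eq:metric}
dr^2+\sinh^2r\,\big(d\phi+a\,d\zeta+a\beta'(r)\,dr\big)^2+\cosh^2r\,d\zeta^2.
\end{equation}
This metric is invariant under translations in $\zeta$. It depends on $j$ only through $a$, and it does so smoothly. For $a=0$ the plane $\{q=0\}$ is totally geodesic.

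On $\{r\geq 1\}$ the level annuli are the sets where $\phi$ is constant. Let $m=\omega(c)$. By \eqref{eq:angles}, in this part of the tube the left and right copies are, respectively,
\[
\{q=\alpha_k|p|,\ p<0\}\qquad\text{and}\qquad\{q=\alpha'_k|p|,\ p>0\},\qquad k=1,\ldots,m,
\]
where $\alpha_1<\cdots<\alpha_m$ and $\alpha'_1<\cdots<\alpha'_m$ are all $O(1/j)$. Fix a smooth positive function $\psi$ with $\psi(p)=|p|$ for $|p|\geq 1$. Fix also a smooth function $\eta$ with values in $[0,1]$, equal to $0$ for $p\leq -1$ and to $1$ for $p\geq 1$. In the tube, keep the parts of the copies with $|p|\geq 2$, and replace the rest by the annuli
\begin{equation}\label{eq:graphs}
q=\psi(p)\Big(\big(1-\eta(p)\big)\alpha_k+\eta(p)\,\alpha'_k\Big),\qquad |p|\leq 2,\qquad k=1,\ldots,m.
\end{equation}
These annuli agree with the copies for $1\leq|p|\leq 2$. They are pairwise disjoint, since the right side is strictly increasing in $k$. They therefore join the copies as in the definition of $S_\omega$. The functions in \eqref{eq:graphs} tend to zero in the $C^2$ norm, uniformly in $k$ and $\omega$, and $a\to 0$ in \eqref{eq:metric}. So the principal curvatures of the annuli tend to zero uniformly. Together with \eqref{eq:far}, this gives the estimate in the whole tube. As $L$ has finitely many components, the proposition follows.
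\end{proof}

We keep the notation $S_\omega-K_j$ for the embedded surface just constructed. The short geodesics allow us to tell these surfaces apart.

\begin{lem}\label{lemma:distinct}
Let $j$ be large, and let $S_\omega$ and $S_{\omega'}$ be connected. If $S_\omega-K_j$ and $S_{\omega'}-K_j$ are isotopic in $Y-K_j$, then $\omega(c)=\omega'(c)$ for every component $c$ of $L$.
\end{lem}

\begin{proof}
Assume $\varepsilon_j<\tanh 1$, and let $S=S_\omega-K_j$. Consider the free homotopy classes of unoriented loops in $S$ which are homotopic to $c$ in $Y-K_j$. Their number is an isotopy invariant of $S$, and we show that it is $\omega(c)$.

The cores of the annuli \eqref{eq:graphs} at $c$ give $\omega(c)$ such classes. They are distinct, because the cores at all the components of $L$ form a pants decomposition of $S$.

Conversely, a loop in $S$ homotopic to $c$ is not peripheral, so it is homotopic in $S$ to a closed geodesic $\gamma$ of $S$. Lift $\gamma$ to a curve in $\HH^3$ invariant under the holonomy of $c$. Its distance $r$ to the axis attains a maximum. Suppose the maximum is positive. The tube of radius $r$ has principal curvatures $\tanh r$ and $\coth r$, and $\gamma$ has geodesic curvature at most $\varepsilon_j$. So at the maximum
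\[
0\geq r''\geq\tanh r-\varepsilon_j.
\]
Hence $\gamma$ stays within distance $1$ of $c$, and therefore lies in one of the annuli \eqref{eq:graphs}. It is homotopic there to a power of the core, and comparing translation lengths shows that the power is $\pm 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.]
We can assume that $\varepsilon<1$. Let $R$ be given by Proposition \ref{prop:types}, for the integer $d$ and the chosen homotopy class in $Y$. By Lemma \ref{lemma:ambient} the knots $K_j$ lie in that class. By Proposition \ref{prop:hyperbolic} and Lemma \ref{lemma:infinite}, they are hyperbolic for large $j$ and infinitely many of them are distinct.

Take $j$ so large that Lemma \ref{lemma:distinct} applies and $\varepsilon_j\leq\varepsilon$. Given $g,n\geq 0$ with $g+n\geq 2$, Proposition \ref{prop:types} provides $(g+n)^d$ measures $\omega$ for which $S_\omega-K_j$ is connected, of genus $g$, with $2n$ meridional ends. These surfaces are $\varepsilon$-geodesic by Proposition \ref{prop:curvature}. They are essential, quasi-Fuchsian and meridionally incompressible by Lemma \ref{lemma:quasifuchsian}, and pairwise non-isotopic by Lemma \ref{lemma:distinct}.
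\end{proof}

\section{Appendix}\label{appendix}

Here we show that the knots of Theorem \ref{main} must depend on $\varepsilon$. For closed surfaces, results of this kind were proved by Han \cite{Han} and by Al Assal and Lowe \cite{AL}. We give a short argument which also covers surfaces with cusps. It uses the following theorem of Ratner \cite{Ratner} and Shah \cite{Shah}, in which the finiteness is due to Mozes and Shah \cite{MS}. Let $V$ be a hyperbolic 3-manifold of finite volume, and let $\Lambda$ be a closed subset of its bundle of tangent 2-planes which is a union of tangent lifts of complete geodesic planes. Then $\Lambda$ is either the whole bundle or the tangent lift of finitely many totally geodesic surfaces of finite area.

\begin{prop}\label{prop:gap}
For every orientable hyperbolic 3-manifold $V$ of finite volume there is $\varepsilon>0$ such that the $\varepsilon$-geodesic surfaces in $V$ have bounded Euler characteristic.
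\end{prop}

\begin{proof}
Otherwise there are $(1/k)$-geodesic surfaces $S_k$, for $k\geq 2$, with $\chi(S_k)\to-\infty$. After passing to a subsequence, their sets of tangent planes converge on compact sets to a closed set $\Lambda$. As the principal curvatures tend to zero, $\Lambda$ is a union of tangent lifts of complete geodesic planes. No two of its planes cross transversely, because each $S_k$ is embedded. So $\Lambda$ is the tangent lift of an embedded totally geodesic surface $\Sigma$ of finite area, possibly disconnected or one-sided.

Let $V_0$ be a compact core of $V$, obtained by removing cusps so small that $\Sigma$ meets them in vertical annuli. For large $k$ the surface $S_k$ is transverse to $\partial V_0$. Moreover $S_k\cap V_0$ lies in an $I$-bundle neighborhood of $\Sigma\cap V_0$ in $V_0$, and is transverse to the fibers. By Lemma \ref{lemma:quasifuchsian} the surface $S_k$ is not contained in a cusp, so $S_k\cap V_0$ has a component $F_k$. This component covers a component of $\Sigma\cap V_0$, and the degree is at most two because $F_k$ is embedded. Hence $\chi(F_k)$ is bounded, and $\pi_1(F_k)$ has non-abelian image in $\pi_1(V)$.

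Each boundary curve of $F_k$ is parabolic, so by Lemma \ref{lemma:quasifuchsian} it bounds a once-punctured disk in $S_k$. This disk has cyclic fundamental group, so it does not contain $F_k$. Thus $S_k$ is obtained from $F_k$ by attaching once-punctured disks. Then $\chi(S_k)=\chi(F_k)$ is bounded, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} C. Adams, \textit{Thrice-punctured spheres in hyperbolic 3-manifolds}, Trans. Amer. Math. Soc. 287 (1985), 645--656.

\bibitem{AL} F. Al Assal and B. Lowe, \textit{Asymptotically geodesic surfaces}, arXiv:2502.17303.

\bibitem{BP} M. Boileau and J. Porti, \textit{Geometrization of 3-orbifolds of cyclic type}, Ast\'erisque 272 (2001).

\bibitem{DGR} N. Dunfield, S. Garoufalidis and J. H. Rubinstein, \textit{Counting essential surfaces in 3-manifolds}, Invent. Math. 228 (2022), 717--775.

\bibitem{EN-04} M. Eudave-Mu\~noz and M. Neumann-Coto, \textit{Acylindrical surfaces in 3-manifolds and knot complements}, Bol. Soc. Mat. Mexicana (3) 10 (2004), 147--169.

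\bibitem{FO} W. Floyd and U. Oertel, \textit{Incompressible surfaces via branched surfaces}, Topology 23 (1984), 117--125.

\bibitem{Han} X. H. Han, \textit{Nearly geodesic surfaces are filling}, arXiv:2502.01134.

\bibitem{KP} A. Kent and J. Purcell, \textit{Spacious knots}, Math. Res. Lett. 25 (2018), 581--595.

\bibitem{LT} M. Lackenby and A. Tsvietkova, \textit{Polynomially many surfaces of fixed Euler characteristic in a hyperbolic 3-manifold}, arXiv:2603.03716.

\bibitem{Lein} C. Leininger, \textit{Small curvature surfaces in hyperbolic 3-manifolds}, J. Knot Theory Ramifications 15 (2006), 379--411.

\bibitem{Lyon} H. Lyon, \textit{Incompressible surfaces in knot spaces}, Trans. Amer. Math. Soc. 157 (1971), 53--62.

\bibitem{M-84} W. Menasco, \textit{Closed incompressible surfaces in alternating knot and link complements}, Topology 23 (1984), 37--44.

\bibitem{Morgan} J. Morgan, \textit{On Thurston's uniformization theorem for three-dimensional manifolds}, in The Smith Conjecture, Academic Press, 1984, 37--125.

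\bibitem{MS} S. Mozes and N. Shah, \textit{On the space of ergodic invariant measures of unipotent flows}, Ergodic Theory Dynam. Systems 15 (1995), 149--159.

\bibitem{Myers} R. Myers, \textit{Excellent 1-manifolds in compact 3-manifolds}, Topology Appl. 49 (1993), 115--127.

\bibitem{NZ} W. Neumann and D. Zagier, \textit{Volumes of hyperbolic three-manifolds}, Topology 24 (1985), 307--332.

\bibitem{N-16} J. M. Nogueira, \textit{The number of strings on essential tangle decompositions of a knot can be unbounded}, Algebr. Geom. Topol. 16 (2016); arXiv:1705.06520.

\bibitem{N-18} J. M. Nogueira, \textit{Knot exteriors with all possible meridional essential surfaces}, arXiv:2006.01704.

\bibitem{N-21} J. M. Nogueira, \textit{Infinitely many meridional essential surfaces of bounded genus in hyperbolic knot exteriors}, arXiv:2109.09644.

\bibitem{O-star} U. Oertel, \textit{Closed incompressible surfaces in complements of star links}, Pacific J. Math. 111 (1984), 209--230.

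\bibitem{Ratner} M. Ratner, \textit{Raghunathan's topological conjecture and distributions of unipotent flows}, Duke Math. J. 63 (1991), 235--280.

\bibitem{Shah} N. Shah, \textit{Closures of totally geodesic immersions in manifolds of constant negative curvature}, in Group Theory from a Geometrical Viewpoint, World Scientific, 1991, 718--732.

\bibitem{Thurston} W. Thurston, \textit{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\end{thebibliography}

\end{document}
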